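# Normalizing the Taylor expansion of algebraic λ-terms, *via* a completion of the scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaux proved that Taylor expansion commutes with normalization in the algebraic λ-calculus, over any semiring with fractions. His result covers normal forms as well as a generalization of Böhm trees. Its delicate part is a finiteness assertion: each coefficient of the normal form must receive only finitely many contributions.

We give a short proof in which finiteness requires no argument of its own. We adjoin two elements to the semiring, one standing for "no contribution" and the other for "infinitely many contributions". All sums then exist, and an equational computation shows that the normal form of Taylor expansion is invariant under β-conversion. Both finiteness and commutation follow from this invariance. We use no reduction on infinite sums, no bound on the size of antecedents, no reducibility and no standardization.

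## 1. Introduction

In Girard's quantitative semantics [Gir88], a λ-term denotes a power series. Following Ehrhard's model of finiteness spaces [Ehr05], Ehrhard and Regnier turned this idea into a syntactic translation [ER08]. The Taylor expansion $\tau(M)$ of a term $M$ is an infinite linear combination of *resource terms*, in which functions consume their arguments linearly. Every resource term $s$ has a normal form $\mathrm{NF}(s)$, which is a finite sum, so one would like to set

$$\mathrm{NF}(\tau(M))=\sum_s \tau(M)_s\,.\,\mathrm{NF}(s).$$

This need not make sense, because a given normal term may occur in $\mathrm{NF}(s)$ for infinitely many $s$.

For ordinary λ-terms, Ehrhard and Regnier excluded this possibility by a uniformity argument, and identified the sum with the expansion of the Böhm tree of $M$ [ER08, ER06]. Uniformity is lost in the algebraic λ-calculus [Vau09], where terms can be added and multiplied by scalars, and the sum can indeed diverge. In this non-uniform setting, finiteness was obtained for typed terms by Ehrhard [Ehr10], and for strongly normalizing terms by Pagani, Tasson and Vaux [PTV16]. The general commutation theorem is due to Vaux [Vau17, Vau19].

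### 1.1. Main results

We give a new proof of that theorem, under the same hypotheses. The scalars form any commutative semiring $\mathbf S$ in which positive integers are invertible, as the definition of $\tau$ requires. Negative scalars and zero divisors are allowed.

Call $M$ *Taylor normalizable* if each normal resource term arises from only finitely many elements of the Taylor support of $M$ (Definition 5.1). We prove the following.

- Taylor normalizability and the value of $\mathrm{NF}(\tau(M))$ are invariant under β-conversion (Theorem 5.4; [Vau19, Theorem 8.10]).
- If $M$ has a normal form $A$, then $M$ is Taylor normalizable and $\mathrm{NF}(\tau(M))=\tau(A)$ (Theorem 5.6; [Vau19, Theorems 8.21 and 8.22]).
- If $M$ is hereditarily determinable, then $M$ is Taylor normalizable and the expansions of its finite approximants converge to $\mathrm{NF}(\tau(M))$ (Theorem 6.4; [Vau19, Theorem 9.14]).

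Ehrhard and Regnier's theorem follows (Corollary 6.6).

Even along its shortest route, the proof in [Vau19] has several stages. It checks the summability of each operation on vectors, simulates β-reduction by a reduction relation on vectors, and bounds the size of a resource term by that of its parallel reducts. It then obtains finiteness from a reducibility argument and a standardization theorem [Lev16], and treats approximants through the limit of a reduction strategy.

We replace these stages with a change of scalars. We compute in a semiring $\mathbf K=\mathbf S\uplus\{\bot,\infty\}$ in which every countable sum exists. A sum lies in $\mathbf S$ exactly when it is a nonempty finite sum of elements of $\mathbf S$, padded with $\bot$'s. Over $\mathbf K$, the normal form $[\![M]\!]$ of the expansion is always defined, and

> $M$ is Taylor normalizable if and only if no coefficient of $[\![M]\!]$ is $\infty$.

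The map $[\![-]\!]$ is compositional and validates the β-rule. So if $M$ converts to a normal term $A$, then $[\![M]\!]$ is the expansion of $A$, in which $\infty$ does not occur.

The only external result we use is that resource terms have unique normal forms (Theorem 3.1), which is already needed to state the theorems.

### 1.2. Structure of the paper

Section 2 constructs $\mathbf K$, and Section 3 recalls the resource calculus. Section 4 defines Taylor expansion and proves that it commutes with substitution. Section 5 treats β-conversion and normalizable terms, and Section 6 treats Böhm trees.

### 1.3. Related and future work

The statements we prove, and the notions of Taylor normalizable and hereditarily determinable term, are those of [Vau19]. Our Lemma 4.3 is the analogue over $\mathbf K$ of Lemma 4.10 of that paper. We prove it in full, and it rests on the same cancellation of factorials.

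Other proofs of commutation concern more restricted situations. Barbarossa and Manzonetto [BM20] work with ordinary λ-terms and without coefficients. The compositionality argument of our Lemma 5.3 is familiar in that setting. Cerda and Vaux Auclair simulate infinitary β-reduction, again for terms without sums [CV23, Cer24]. Olimpieri and Vaux Auclair [OV22] and Dal Lago and Leventis [DLL19] restore uniformity by recording choices in resource terms.

It is also well known that convergence problems disappear if one *assumes* the scalars to be complete. This is done in weighted relational models [LMMP13], in the commutation theorem of Tsukada, Asada and Ong over $[0,+\infty]$ [TAO17], and for extensional Taylor expansion [BCV26]. As noted in [Vau19], that assumption leaves the finiteness question unanswered. Our contribution is to observe that a suitably chosen complete semiring answers it, for every $\mathbf S$.

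The construction of $\mathbf K$ itself combines two classical steps: adjoining a new zero, and completing a positive semiring by a point at infinity (see [Eil74, Gol99] for complete semirings). The closest semantic counterpart we know is the description of finiteness spaces by sums that are defined on finitely supported families only [TA22, TW26]. Tasson and Walch note that such sums are fully associative exactly when no cancellation can occur. This is why we need $\bot$.

We do not recover the results of [Vau19] on the reduction of vectors itself, such as confluence and conservativity. Nor do we treat sums that converge analytically, as in [DLL19]: these have value $\infty$ in $\mathbf K$. Since the argument uses little about the syntax, it would be natural to try it on proof nets.

## 2. Technical preliminaries

### 2.1. Complete semirings

Semirings are commutative and unital. A semiring *has fractions* if $n=1+\dots+1$ is invertible for every $n\ge1$. An example is the semiring $\mathbb B=\{0,1\}$ of booleans. We fix a semiring $\mathbf S$ with fractions.

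A semiring is *complete* if its finite sums are extended to all countable families, in such a way that

$$\sum_{j\in J}\sum_{i\in I_j}a_i=\sum_{i\in I}a_i\qquad\text{and}\qquad b\sum_{i\in I}a_i=\sum_{i\in I}ba_i\tag{1}$$

whenever $I$ is the disjoint union of the (possibly empty) sets $I_j$.

**Definition 2.1.** Let $\mathbf K=\mathbf S\uplus\{\bot,\infty\}$. A product $ab$ is $\bot$ if one factor is $\bot$. Otherwise it is $\infty$ if one factor is $\infty$, and in the remaining case it is computed in $\mathbf S$.

Given a countable family $(a_i)_{i\in I}$ in $\mathbf K$, let $I'=\{i\in I\mid a_i\ne\bot\}$, and set

$$\sum_{i\in I}a_i=\begin{cases}\bot&\text{if $I'$ is empty,}\\ \infty&\text{if $I'$ is infinite or some $a_i$ is $\infty$,}\\ \text{the sum of $(a_i)_{i\in I'}$ in $\mathbf S$}&\text{otherwise.}\end{cases}$$

Note that $0\in\mathbf S$ is not the zero of $\mathbf K$: we have $0\cdot\infty=\infty$ and $0+0+\cdots=\infty$. Thus contributions are still counted after they have cancelled in $\mathbf S$.

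**Lemma 2.2.** *$\mathbf K$ is a complete semiring with fractions. Its zero is $\bot$ and its unit is $1\in\mathbf S$.*

*Proof.* The product is obtained from that of $\mathbf S$ by adjoining two absorbing elements in turn, so it defines a commutative monoid.

Consider the first equation of (1). Each side is $\bot$ iff $I'$ is empty. The left side is $\infty$ iff some $a_i$ is $\infty$, or some $I_j\cap I'$ is infinite, or infinitely many $I_j\cap I'$ are nonempty. This says that some $a_i$ is $\infty$ or $I'$ is infinite, that is, the right side is $\infty$. In the remaining case, both sides are the same finite sum in $\mathbf S$. The sum of a one-element family is that element, so it follows that binary sum defines a commutative monoid with neutral element $\bot$, whose iterates are the finite sums.

In the second equation, both sides are $\bot$ if $b=\bot$ or $I'$ is empty. Otherwise, $ba_i\ne\bot$ exactly for $i\in I'$. Both sides are then $\infty$ if $I'$ is infinite or if $\infty$ occurs among $b$ and the $a_i$. The remaining case is distributivity in $\mathbf S$.

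Finally, the positive integers of $\mathbf K$ are those of $\mathbf S$, so they are invertible. ∎

The subsemiring $\mathbf S\cup\{\bot\}$ has two semiring morphisms that we will use:

- $p:\mathbf S\cup\{\bot\}\to\mathbf S$ sends $\bot$ to $0$ and fixes $\mathbf S$;
- $q:\mathbf S\cup\{\bot\}\to\mathbb B$ sends $\bot$ to $0$ and all of $\mathbf S$ to $1$.

### 2.2. Vectors and multilinear maps

Let $X$ be a countable set. We write a vector $\xi\in\mathbf K^X$ as $\sum_x\xi_x.x$. Its *support* is $|\xi|=\{x\mid\xi_x\neq\bot\}$, and the *null* vector is the one with empty support.

We write $\mathbb N[X]$ for the set of finite formal sums of elements of $X$. We read these in $\mathbf K^X$ through the semiring morphism $\mathbb N\to\mathbf K$. This morphism sends the integer $0$, and no other, to $\bot$, so it preserves supports.

A map on vectors is *multilinear* if it commutes with countable linear combinations in each argument. By (1), every function $f:X_1\times\dots\times X_n\to\mathbf K^Y$ has a unique multilinear extension, namely

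$$f(\xi_1,\dots,\xi_n)=\sum_{x_1,\dots,x_n}(\xi_1)_{x_1}\cdots(\xi_n)_{x_n}\,.\,f(x_1,\dots,x_n).$$

Multilinear maps compose, and two of them are equal as soon as they agree on tuples of basis elements. We refer to this principle by the words *by multilinearity*.

## 3. The resource λ-calculus

### 3.1. Resource expressions

The sets $\Delta$ of *resource terms* and $!\Delta$ of *monomials* are given by

$$s,t,u::=x\mid\lambda x\,s\mid\langle s\rangle\bar t\qquad\qquad\bar t::=[t_1,\dots,t_n]\quad(n\ge0).$$

Variables range over a countably infinite set, terms are taken up to α-equivalence, and monomials are multisets. An *expression* $e$ is a term or a monomial. We abbreviate $\langle\cdots\langle s\rangle\bar t_1\cdots\rangle\bar t_n$ as $\langle s\rangle\bar t_1\cdots\bar t_n$. All constructors are extended multilinearly to finite sums.

Suppose that $x$ has $n$ free occurrences in $e$. Number them from left to right in some writing of $e$. Let $e\{t_1,\dots,t_n\}$ be the result of replacing the $i$-th occurrence with $t_i$ for each $i$, avoiding capture. *Multilinear substitution* is defined by

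$$\partial_xe\cdot[t_1,\dots,t_k]=\begin{cases}\displaystyle\sum_{\pi\in\mathfrak S_n}e\{t_{\pi(1)},\dots,t_{\pi(n)}\}&\text{if $k=n$,}\\[2pt] \text{the empty sum}&\text{otherwise.}\end{cases}\tag{2}$$

### 3.2. Resource reduction

*Resource reduction* rewrites $\langle\lambda x\,s\rangle\bar t$ to $\partial_xs\cdot\bar t$, in any context and in any summand of a finite sum.

**Theorem 3.1** (Ehrhard and Regnier [ER08]). *Resource reduction is confluent and strongly normalizing on $\mathbb N[\Delta]$ and on $\mathbb N[!\Delta]$.*

We write $\mathrm{NF}$ for the resulting normal form map, which is additive.

**Lemma 3.2.** *The following identities hold:*

$$\begin{aligned}
&\text{(a)}&\mathrm{NF}(\lambda x\,s)&=\lambda x\,\mathrm{NF}(s)\\
&\text{(b)}&\mathrm{NF}([t_1,\dots,t_n])&=[\mathrm{NF}(t_1),\dots,\mathrm{NF}(t_n)]\\
&\text{(c)}&\mathrm{NF}(\langle x\rangle\bar t_1\cdots\bar t_n)&=\langle x\rangle\,\mathrm{NF}(\bar t_1)\cdots\mathrm{NF}(\bar t_n)\\
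&\text{(d)}&\mathrm{NF}(\langle s\rangle\bar t)&=\mathrm{NF}\big(\langle\mathrm{NF}(s)\rangle\,\mathrm{NF}(\bar t)\big)\\
&\text{(e)}&\mathrm{NF}(\langle\lambda x\,s\rangle\bar t)&=\mathrm{NF}(\partial_xs\cdot\bar t).
\end{aligned}$$

*Proof.* In (a), (b) and (c), the right side is a normal reduct of the expression being normalized on the left. In (d) and (e), the sum being normalized on the right is a reduct of the term being normalized on the left. ∎

## 4. Resource vectors and Taylor expansion

### 4.1. Resource vectors

We extend the constructors, the operations $e\{-,\dots,-\}$ and $\partial_x(-)\cdot(-)$, and the map $\mathrm{NF}$ multilinearly to vectors in $\mathbf K^\Delta$ and $\mathbf K^{!\Delta}$. By multilinearity, *Lemma 3.2 holds for vectors*, and (2) holds with vectors in place of the $t_i$.

The *promotion* of $\sigma\in\mathbf K^\Delta$ is

$$\sigma^!=\sum_{n\ge0}\frac1{n!}\,.\,[\underbrace{\sigma,\dots,\sigma}_{n}].$$

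Lemma 3.2(b) and the linearity of $\mathrm{NF}$ give

$$\mathrm{NF}(\sigma^!)=\mathrm{NF}(\sigma)^!.\tag{3}$$

In coordinates, we have

$$(\lambda x\,\sigma)_{\lambda x\,s}=\sigma_s,\qquad(\langle\sigma\rangle\bar\rho)_{\langle s\rangle\bar t}=\sigma_s\,\bar\rho_{\bar t},\qquad(\sigma^!)_{\bar t}=\frac1{n!}\sum_{\substack{(t_1,\dots,t_n)\\ [t_1,\dots,t_n]=\bar t}}\sigma_{t_1}\cdots\sigma_{t_n},\tag{4}$$

where $n$ is the number of elements of $\bar t$. Coefficients at terms of any other shape are the zero of the semiring. The formulas (4) involve finite sums only, so they define these three operations over any semiring with fractions.

### 4.2. Taylor expansion of algebraic λ-terms

*Algebraic λ-terms* are given, up to α-equivalence, by

$$M,N,P::=x\mid\lambda x\,M\mid(M)N\mid\mathbf 0\mid a.M\mid M+N\qquad(a\in\mathbf S),$$

where $(M)N$ denotes application and $(M)N_1\cdots N_n$ iterated application. Let $\simeq_+$ be the congruence generated by

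$$\begin{aligned}
\lambda x\,\mathbf 0&=\mathbf 0,&\lambda x\,(a.M)&=a.\lambda x\,M,&\lambda x\,(M+N)&=\lambda x\,M+\lambda x\,N,\\
(\mathbf 0)P&=\mathbf 0,&(a.M)P&=a.(M)P,&(M+N)P&=(M)P+(N)P.
\end{aligned}\tag{5}$$

Let $\simeq_\beta$ be the congruence generated by (5) and $(\lambda x\,M)N=M[N/x]$. As in [Vau19], the axioms of semimodules are not imposed on terms.

Orienting (5) from left to right turns each term into its *canonical* form. Canonical terms are built using $\mathbf 0$, scalars and sums from *simple* terms $S::=x\mid\lambda x\,S\mid(S)M$, with $M$ canonical.

We call *normal* the terms generated by

$$A::=(x)A_1\cdots A_n\mid\lambda x\,A\mid\mathbf 0\mid a.A\mid A_1+A_2\qquad(n\ge0).$$

These include all canonical terms without β-redexes.

**Definition 4.1.** Consider the clauses

$$\begin{aligned}
\tau(x)&=x,&\tau(\lambda x\,M)&=\lambda x\,\tau(M),&\tau((M)N)&=\langle\tau(M)\rangle\,\tau(N)^!,\\
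\tau(\mathbf 0)&=\text{the null vector},&\tau(a.M)&=a.\tau(M),&\tau(M+N)&=\tau(M)+\tau(N).
\end{aligned}$$

We read them in three semirings.

- Over $\mathbf S$, they define the *Taylor expansion* $\tau(M)\in\mathbf S^\Delta$.
- Over $\mathbb B$, with every scalar $a$ (including $0$) read as $1$, they define the *Taylor support* $\mathcal T(M)\subseteq\Delta$.
- Over $\mathbf K$, they define a vector $\hat\tau(M)\in\mathbf K^\Delta$.

The first two are the objects studied in [Vau19]. The third encodes them both.

**Lemma 4.2.** *No coefficient of $\hat\tau(M)$ is $\infty$. Moreover, $p(\hat\tau(M)_s)=\tau(M)_s$ for all $s$, and $|\hat\tau(M)|=\mathcal T(M)$.*

*Proof.* By induction on $M$. By (4), each clause computes a coefficient using finite sums and products of coefficients for the immediate subterms, scalars $a\in\mathbf S$, and fractions $1/n!$. Such a computation stays in $\mathbf S\cup\{\bot\}$. The morphisms $p$ and $q$ send it to the corresponding computations over $\mathbf S$ and $\mathbb B$. ∎

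### 4.3. Substitution

**Lemma 4.3.** *For all terms $M$ and $N$, we have $\partial_x\hat\tau(M)\cdot\hat\tau(N)^!=\hat\tau(M[N/x])$.*

*Proof.* Let $\rho=\hat\tau(N)$, and consider the linear map $\Phi(\varepsilon)=\partial_x\varepsilon\cdot\rho^!$. If $x$ has $n$ free occurrences in an expression $e$, then by (2) only the summand of degree $n$ of $\rho^!$ contributes to $\Phi(e)$, and

$$\Phi(e)=\frac1{n!}\sum_{\pi\in\mathfrak S_n}e\{\rho,\dots,\rho\}=e\{\rho,\dots,\rho\}.$$

Thus $\Phi(x)=\rho$, and $\Phi(y)=y$ for $y\ne x$. Replacing the occurrences of $x$ in a compound expression means replacing them in each component, so

$$\Phi(\lambda y\,s)=\lambda y\,\Phi(s),\qquad\Phi(\langle s\rangle\bar t)=\langle\Phi(s)\rangle\,\Phi(\bar t),\qquad\Phi([t_1,\dots,t_k])=[\Phi(t_1),\dots,\Phi(t_k)].$$

Here $y$ is distinct from $x$ and not free in $N$, hence not free in any element of $|\rho|$.

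By multilinearity, these three identities hold for vectors, and the last one gives $\Phi(\sigma^!)=\Phi(\sigma)^!$. So $\Phi$ commutes with every operation used in Definition 4.1. The equality $\Phi(\hat\tau(M))=\hat\tau(M[N/x])$ follows by induction on $M$. ∎

## 5. Normalizing Taylor expansions

### 5.1. Taylor normalizable terms

**Definition 5.1.** For $u\in\Delta$, let

$$\mathcal C(M,u)=\{s\in\mathcal T(M)\mid u\in|\mathrm{NF}(s)|\}.$$

The term $M$ is *Taylor normalizable* if all these sets are finite. In that case, $\mathrm{NF}(\tau(M))\in\mathbf S^\Delta$ is the vector whose coefficient at $u$ is

$$\sum_{s\in\mathcal C(M,u)}\tau(M)_s\,\mathrm{NF}(s)_u,\tag{6}$$

computed in $\mathbf S$.

By Lemma 4.2, $\tau(M)$ vanishes outside $\mathcal T(M)$. So Taylor normalizability implies that the sum displayed in the introduction is finite in each coordinate, with value (6).

For an *arbitrary* term $M$, we now set

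$$[\![M]\!]=\mathrm{NF}(\hat\tau(M))\in\mathbf K^\Delta.$$

**Lemma 5.2.** *We have $[\![M]\!]_u=\bot$ iff $\mathcal C(M,u)$ is empty, and $[\![M]\!]_u=\infty$ iff $\mathcal C(M,u)$ is infinite. If $\mathcal C(M,u)$ is finite, then the sum (6) equals $p([\![M]\!]_u)$.*

*Proof.* By definition, $[\![M]\!]_u=\sum_{s\in\Delta}\hat\tau(M)_s\,\mathrm{NF}(s)_u$ in $\mathbf K$. By Lemma 4.2, the summand of index $s$ is the element $\tau(M)_s\,\mathrm{NF}(s)_u$ of $\mathbf S$ when $s\in\mathcal C(M,u)$, and it is $\bot$ otherwise. Now apply Definition 2.1. ∎

### 5.2. Invariance under β-conversion

**Lemma 5.3.** *The vector $[\![\mathbf 0]\!]$ is null, and*

$$[\![\lambda x\,M]\!]=\lambda x\,[\![M]\!],\qquad[\![a.M]\!]=a.[\![M]\!],\qquad[\![M+N]\!]=[\![M]\!]+[\![N]\!],$$

$$[\![(M)N]\!]=\mathrm{NF}\big(\langle[\![M]\!]\rangle\,[\![N]\!]^!\big),\qquad[\![(x)M_1\cdots M_n]\!]=\langle x\rangle\,[\![M_1]\!]^!\cdots[\![M_n]\!]^!.$$

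*Proof.* The cases of $\mathbf 0$, scalars and sums follow from the linearity of $\mathrm{NF}$. Abstraction is Lemma 3.2(a). The last two identities follow from Lemma 3.2(d) and (c) respectively, together with (3). ∎

**Theorem 5.4.** *If $M\simeq_\beta N$, then $[\![M]\!]=[\![N]\!]$. Hence $M$ is Taylor normalizable iff $N$ is, and in that case $\mathrm{NF}(\tau(M))=\mathrm{NF}(\tau(N))$.*

*Proof.* By Lemma 5.3, the relation $[\![M]\!]=[\![N]\!]$ is a congruence. So it suffices to check the equations that generate $\simeq_\beta$.

The two sides of each equation in (5) already have the same image under $\hat\tau$, because $\lambda x\,\sigma$ and $\langle\sigma\rangle\bar\rho$ are linear in $\sigma$. For the β-rule, Lemmas 3.2(e) and 4.3 give

$$[\![(\lambda x\,M)N]\!]=\mathrm{NF}\big(\langle\lambda x\,\hat\tau(M)\rangle\,\hat\tau(N)^!\big)=\mathrm{NF}\big(\partial_x\hat\tau(M)\cdot\hat\tau(N)^!\big)=[\![M[N/x]]\!].$$

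The second assertion follows by Lemma 5.2. ∎

### 5.3. Taylor expansion commutes with normalization

**Lemma 5.5.** *Let $A$ be normal, and suppose that $[\![M]\!]_u=[\![A]\!]_u$. Then $\mathcal C(M,u)$ is finite and the sum (6) equals $\tau(A)_u$.*

*Proof.* Lemma 5.3 gives $[\![A]\!]=\hat\tau(A)$, by induction on the grammar of normal terms. So $[\![M]\!]_u=\hat\tau(A)_u$. By Lemma 4.2, this coefficient is not $\infty$, and its image under $p$ is $\tau(A)_u$. We conclude by Lemma 5.2. ∎

**Theorem 5.6.** *If $M\simeq_\beta A$ with $A$ normal, then $M$ is Taylor normalizable and $\mathrm{NF}(\tau(M))=\tau(A)$.*

*Proof.* By Theorem 5.4, Lemma 5.5 applies to every $u$. ∎

**Example 5.7.** Take $\mathbf S=\mathbb Q$, $D=\lambda y\,(x+(y)y)$ and $W=(D)D$, so that $W\simeq_\beta x+W$. The coefficient $c=[\![W]\!]_x$ satisfies $c=1+c$, whose only solution in $\mathbf K$ is $\infty$. Thus $\mathcal C(W,x)$ is infinite.

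The coefficient of $x$ in $[\![W+(-1).W]\!]$ is also $\infty$. So this term is not identified with $\mathbf 0$, and the usual inconsistency of β-conversion with negative scalars [Vau09] does not arise.

## 6. Normal form of Taylor expansion and Böhm trees

Lemma 5.5 concerns one coefficient at a time. It therefore applies to any term that agrees with a normal term up to a given depth.

### 6.1. Agreement up to a given depth

**Definition 6.1.** The *depth* of a resource expression is defined by

$$\begin{aligned}
\mathrm{dep}(x)&=0,&\mathrm{dep}(\langle s\rangle\bar t)&=\max(\mathrm{dep}(s),\mathrm{dep}(\bar t)),\\
\mathrm{dep}(\lambda x\,s)&=\mathrm{dep}(s),&\mathrm{dep}([t_1,\dots,t_n])&=1+\max(0,\mathrm{dep}(t_1),\dots,\mathrm{dep}(t_n)).
\end{aligned}$$

We write $M\sim_dN$ if $[\![M]\!]_u=[\![N]\!]_u$ for all $u$ such that $\mathrm{dep}(u)<d$.

A term $M$ is *Taylor unsolvable* if $\mathrm{NF}(s)$ is the empty sum for every $s\in\mathcal T(M)$.

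**Lemma 6.2.** *Each $\sim_d$ is an equivalence relation containing $\simeq_\beta$. Moreover:*

1. *if $d=0$ or $M$ is Taylor unsolvable, then $M\sim_d\mathbf 0$;*
2. *if $M\sim_dM'$ and $N\sim_dN'$, then $\lambda x\,M\sim_d\lambda x\,M'$, $a.M\sim_da.M'$ and $M+N\sim_dM'+N'$;*
3. *if $M_i\sim_dM'_i$ for $1\le i\le n$, then $(x)M_1\cdots M_n\sim_{d+1}(x)M'_1\cdots M'_n$.*

*Proof.* The relation is clearly an equivalence, and it contains $\simeq_\beta$ by Theorem 5.4.

For item 1, there is nothing to check when $d=0$. If $M$ is Taylor unsolvable, then $[\![M]\!]$ is null by Lemma 5.2.

Item 2 follows from Lemma 5.3, since abstraction does not change depth.

For item 3, use Lemma 5.3 and (4). The coefficient of $u$ in $[\![(x)M_1\cdots M_n]\!]$ is $\bot$ unless $u=\langle x\rangle\bar t_1\cdots\bar t_n$. In that case it is $\prod_i([\![M_i]\!]^!)_{\bar t_i}$, which depends only on the coefficients $[\![M_i]\!]_t$ with $t$ an element of $\bar t_i$. If $\mathrm{dep}(u)<d+1$, every such $t$ has depth less than $d$. ∎

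### 6.2. Hereditarily determinable terms

We recall the definitions of [Vau19, Section 9]. In them, terms are identified with their canonical forms. This is harmless, because $\hat\tau$, and hence $\tau$ and $\mathcal T$, are invariant under $\simeq_+$.

**Definition 6.3.** The predicate $M\Downarrow_d$ (*$M$ is $d$-determinable*) and the *approximant* $\mathrm{NA}_d(M)$ are defined inductively. If $d=0$ or $M$ is Taylor unsolvable, then $M\Downarrow_d$ and $\mathrm{NA}_d(M)=\mathbf 0$. Otherwise the following rules apply.

| $M$ | $M\Downarrow_d$ provided that | $\mathrm{NA}_d(M)$ |
|---|---|---|
| $\lambda x\,S$ | $S\Downarrow_d$ | $\lambda x\,\mathrm{NA}_d(S)$ |
| $a.N$ | $N\Downarrow_d$ | $a.\mathrm{NA}_d(N)$ |
| $N+P$ | $N\Downarrow_d$ and $P\Downarrow_d$ | $\mathrm{NA}_d(N)+\mathrm{NA}_d(P)$ |
| $(x)M_1\cdots M_n$ | $M_i\Downarrow_{d-1}$ for all $i$ | $(x)\,\mathrm{NA}_{d-1}(M_1)\cdots\mathrm{NA}_{d-1}(M_n)$ |
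| $(\lambda x\,S)M_0M_1\cdots M_n$ | $H\Downarrow_d$, where $H=(S[M_0/x])M_1\cdots M_n$ | $\mathrm{NA}_d(H)$ |

The term $M$ is *hereditarily determinable* if $M\Downarrow_d$ for all $d$.

By construction, each $\mathrm{NA}_d(M)$ is normal. As in [Vau19], a sequence in $\mathbf S^\Delta$ *converges* to a vector $\sigma$ if, for each $u$, its coefficient at $u$ is eventually equal to $\sigma_u$.

**Theorem 6.4.** *Let $M$ be hereditarily determinable. Then $M$ is Taylor normalizable, and*

$$\mathrm{NF}(\tau(M))_u=\tau(\mathrm{NA}_d(M))_u\qquad\text{whenever }d>\mathrm{dep}(u).$$

*In particular, the sequence $(\tau(\mathrm{NA}_d(M)))_{d\in\mathbb N}$ converges to $\mathrm{NF}(\tau(M))$.*

*Proof.* We first show that $M\Downarrow_d$ implies $M\sim_d\mathrm{NA}_d(M)$, for all $M$ and $d$, by induction on the derivation. The base case is item 1 of Lemma 6.2. The first three rules are handled by item 2, and the fourth by item 3. For the last rule, we have

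$$M\simeq_\beta H\sim_d\mathrm{NA}_d(H)=\mathrm{NA}_d(M).$$

Now let $M$ be hereditarily determinable. Given $u$ and $d>\mathrm{dep}(u)$, apply Lemma 5.5 with $A=\mathrm{NA}_d(M)$. ∎

The inequality on depths has to be strict: in Example 5.7, $W\Downarrow_0$ and $\mathrm{dep}(x)=0$, yet $\mathcal C(W,x)$ is infinite. The intermediate Lemma 9.7 of [Vau19] should be read with the same shift, which does not affect the theorems of that paper.

### 6.3. Ordinary λ-terms

A term is *pure* if it contains no $\mathbf 0$, scalar or sum. For pure $M$, define the truncations $\mathrm{BT}_d(M)$ of its Böhm tree as follows, with $\mathbf 0$ standing for undefined leaves.

- If $d=0$, or if the head reduction of $M$ diverges, then $\mathrm{BT}_d(M)=\mathbf 0$.
- Otherwise head reduction ends in some $\lambda\vec y\,(x)N_1\cdots N_n$, and $\mathrm{BT}_d(M)=\lambda\vec y\,(x)\,\mathrm{BT}_{d-1}(N_1)\cdots\mathrm{BT}_{d-1}(N_n)$.

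The expansion $\tau(\mathrm{BT}(M))$ of the Böhm tree is the limit of the vectors $\tau(\mathrm{BT}_d(M))$. We need one standard fact, which we reprove.

**Lemma 6.5.** *If the head reduction of a pure term diverges, then that term is Taylor unsolvable.*

*Proof.* Suppose that $M$ is pure, $s\in\mathcal T(M)$, and $\mathrm{NF}(s)$ is not the empty sum. We show that the head reduction of $M$ terminates, by induction on the number of nodes of $s$.

If $M$ is a head normal form, we are done. Otherwise $M=\lambda\vec y\,(\lambda x\,P)N_0\cdots N_n$. Then $s=\lambda\vec y\,\langle\lambda x\,r\rangle\bar t_0\cdots\bar t_n$, with $r\in|\hat\tau(P)|$ and $\bar t_i\in|\hat\tau(N_i)^!|$. Firing the head redex of $s$, we find $r'\in|\partial_xr\cdot\bar t_0|$ such that the normal form of

$$s'=\lambda\vec y\,\langle r'\rangle\bar t_1\cdots\bar t_n$$

is not the empty sum.

In $\mathbf K$, a product is $\bot$ only if one of its factors is, and a sum is $\bot$ only if all its summands are. So $r'$ lies in the support of $\partial_x\hat\tau(P)\cdot\hat\tau(N_0)^!$, which is $\mathcal T(P[N_0/x])$ by Lemmas 4.3 and 4.2. Hence $s'$ belongs to the Taylor support of the head reduct of $M$. Since (2) duplicates nothing, $s'$ has fewer nodes than $s$, and the induction hypothesis applies. ∎

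**Corollary 6.6** ([ER08, ER06]). *Every pure term $M$ is Taylor normalizable, and $\mathrm{NF}(\tau(M))=\tau(\mathrm{BT}(M))$.*

*Proof.* Lemmas 6.2 and 6.5 give $M\sim_d\mathrm{BT}_d(M)$ for all pure $M$, by induction on $d$. Each $\mathrm{BT}_d(M)$ is normal, so Lemma 5.5 applies to $u$ as soon as $d>\mathrm{dep}(u)$. ∎
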